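\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cor}{Cor}
\def\e{\varepsilon}
\def\B{\mathcal B}
\def\O{\mathcal O}

\begin{document}

\title{Sharp Statistical Properties of Multidimensional Maps with an Indifferent Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the statistical behaviour of piecewise expanding maps with an indifferent fixed point in any dimension, without assuming conformality, bounded distortion or a Markov structure. When the invariant measure is finite, we find the leading term of the correlations of H\"older observables and prove Gaussian and stable limit laws. When it is infinite, we find the exact rate of mixing for every tail exponent. All rates are governed by the volume of the set of points that stay near the fixed point for $n$ steps.
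\end{abstract}

\section{Introduction}

Once an absolutely continuous invariant measure has been found for a weakly hyperbolic map, one wants to know how fast correlations decay and which limit laws hold. For interval maps with an indifferent fixed point the answers are known in detail: polynomial decay \cite{Yo,Hu}, its exact asymptotics \cite{Sar,G1}, stable laws \cite{G2}, and mixing rates in infinite measure \cite{MT,G3}. Much less is known in dimension $m\ge2$. Hu and Vaienti \cite{HV1} observed that the distortion along orbits that approach the fixed point is then commonly unbounded. They constructed invariant measures for non-Markov maps under conditions that limit this effect, and later obtained lower bounds on correlations for observables supported away from the fixed point \cite{HV2}. Bruin, Melbourne and Terhesiu \cite{BMT} proved nearly optimal bounds for maps of the local form $x(1+|x|^\gamma+\cdots)$. Eslami, Melbourne and Vaienti \cite{EMV} obtained sharp results for a family of skew products with a neutral circle. They pointed out that optimal results for the maps of \cite{HV1} were missing, and that nonconformality was in general an unresolved difficulty.

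Our aim is to give the sharp theory for an indifferent fixed point $p$ in any dimension. Let $v(n)$ be the volume of the set of points that remain near $p$ for $n$ steps. If $v(n)\sim c_vn^{-\beta}$ with $\beta>1$, we show that for all H\"older $f$ and $g$, with means $\bar f$ and $\bar g$,
\[
\int f\cdot g\circ T^n\,d\mu-\bar f\bar g
=\bigl(c\,(f(p)-\bar f)(g(p)-\bar g)+o(1)\bigr)\,n^{1-\beta},
\]
with an explicit $c>0$, and we identify the limit laws of Birkhoff sums. If $0<\beta\le1$ we prove mixing in infinite measure at the exact rate. The local hypothesis is mild. It holds, with $\beta=m/\gamma$, at every fixed point whose leading nonlinear term is homogeneous of degree $1+\gamma$ and strictly expanding, whatever the dynamics in the angular variables. It also allows different orders of tangency in different directions. To our knowledge the results are new even for smooth covering maps of the torus.

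We use the renewal operators of Sarig and Gou\"ezel \cite{Sar,G1}. The known renewal theorems ask that the norm of the operator describing an excursion of length $j$ be comparable to the probability of that excursion. This fails here. For the first example of \cite{HV1} the probability has order $j^{-2}$, while the norm is at least of order $j^{-7/4}$ on any space of bounded functions. We therefore ask very little of the norms, and recover the sharp exponents from positivity. Strong and weak norms were used together in renewal theory in \cite{LT}.

The technique has three steps. First we induce with a Lipschitz cutoff, which creates no artificial discontinuities. We prove a Lasota--Yorke inequality, summed over all return times, on a space of generalized bounded variation due to Keller \cite{K}, a relative of the space used in \cite{Sau,HV1}. This gives mixing at some small polynomial rate. Second, in finite measure, we improve that rate to the exact one by comparison with a truncated system. Truncation comes from Melbourne \cite{Me}, and the new point is that the small rate makes the truncation error negligible. Third, in infinite measure, we use the fact that the Jacobian of the $j$th inverse iterate decreases with $j$. This replaces the local estimates of Doney \cite{Do} and Gou\"ezel \cite{G3}.

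Section 2 contains the assumptions and Theorems A, B and C, and Section 3 gives examples. Section 4 introduces the operators. The theorems are proved in Sections 5 to 7, and the Lasota--Yorke inequality in Section 8.

\section{Assumptions and statements of results}

Let $X$ be $\mathbb R^m$ or the flat torus $\mathbb T^m$, let $\nu$ be Lebesgue measure, and let $M\subset X$ be compact. We write $B_\e(A)$ for the open $\e$-neighbourhood of $A$. We consider $T:M\to M$ as follows.

\begin{Assumption}[Piecewise smoothness]
There are disjoint open sets $U_1,\dots,U_K$ with $M=\bigcup_i\overline U_i$, and $\alpha\in(0,1]$, such that:
\begin{enumerate}
\item[(a)] $T|_{U_i}$ extends to a $C^{1+\alpha}$ local diffeomorphism $T_i$ from a neighbourhood of $\overline U_i$ into $X$;
\item[(b)] the set $S=\bigcup_i\partial U_i$ satisfies $\nu(B_\e(S))=O(\e)$.
\end{enumerate}
\end{Assumption}

\begin{Assumption}[Fixed point]
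There are a fixed point $p$ and an open set $R\ni p$ such that $\overline R\subset U_1$, $T$ is injective on $\overline R$, and $\overline R\subset TR$. With $\psi=(T|_{\overline R})^{-1}$:
\begin{enumerate}
\item[(a)] $\|DT(x)^{-1}\|\le1$ for $x\in R$;
\item[(b)] there are $C>0$ and $\delta\in(0,1]$ such that, for $n\ge1$,
\[
\diam\psi^nR\le Cn^{-\delta},\qquad J_n:=|\det D\psi^n|\le Cn^{-1-\delta}\ \text{ on }TR\setminus R .
\]
\end{enumerate}
\end{Assumption}

For a word $w=w_0\cdots w_{n-1}$, let $U_w$ be the set of $x$ with $T^jx\in U_{w_j}$ for $0\le j<n$. A point $x\in\overline U_w$ has a \emph{$w$-orbit}, given by $x_0=x$ and $x_{j+1}=T_{w_j}x_j$. Let $\mathcal W_N(x)$ be the set of words $w$, of any length $n$, such that $x\in\overline U_w$ and exactly $N$ of the points $x_0,\dots,x_{n-1}$ lie outside $R$, with $x_{n-1}$ among them.

\begin{Assumption}[Expansion and complexity]
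There are $s<1$ and $N,d\ge1$ such that:
\begin{enumerate}
\item[(a)] $\|DT_i(x)^{-1}\|<s$ for $x\in\overline U_i\setminus R$;
\item[(b)] $\#\mathcal W_N(x)\le d$ for all $x\in S$, and $ds^N<1$.
\end{enumerate}
\end{Assumption}

Let $\O$ be the backward orbit of $p$. Precisely, it is the smallest set that contains $p$, and contains $y\in\overline U_i$ whenever it contains $T_iy$.

\begin{Assumption}[Backward orbit]
The set $\O$ is dense in $M$ and disjoint from $S$.
\end{Assumption}

\begin{Remark}
No relation is required between $\delta$, $\alpha$, the dimension and the exponent $\beta$ below. There is no counterpart of the distortion conditions 4(b) and 4(c) of \cite{HV1}. Since $J_n(\psi x)=J_{n+1}(x)/J_1(x)$, the bound on $J_n$ holds, with another constant, on every compact subset of $TR\setminus\{p\}$.
\end{Remark}

\begin{Remark}
Assumption 3(b) is the usual requirement that expansion beat complexity. It is empty if $S=\emptyset$. It holds with $N=1$ if fewer than $1/s$ pieces meet at each point, and for every $s<1$ if the complexity grows subexponentially. Some condition of this kind is needed even without an indifferent point \cite{Ts,Bu2}.
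\end{Remark}

\begin{Remark}
Density of $\O$ is a transitivity condition. The condition $\O\cap S=\emptyset$ strengthens Assumption 2(b) of \cite{HV1}. It asks that $S$ avoid a countable set determined by the branches.
\end{Remark}

From now on Assumptions 1--4 are in force, and
\[
v(n)=\nu(\psi^nR).
\]
We first record the facts about the invariant measure that the theorems need.

\begin{Proposition}\label{acim}
Up to a factor, $T$ has a unique nonzero invariant measure $\mu=h\nu$ that is finite outside every neighbourhood of $p$. The density $h$ is bounded outside every neighbourhood of $p$ and continuous at the points of $\O\setminus\{p\}$. Moreover
\[
\mu(\psi^nR\setminus\psi^{n+1}R)\sim c_*v(n),\qquad
c_*=\sum_{Tq=p,\ q\ne p}\frac{h(q)}{|\det DT(q)|}>0 .
\]
In particular $\mu$ is finite if and only if $\sum v(n)<\infty$.
\end{Proposition}

When $\mu$ is finite we normalize it to be a probability, and write
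\[
\bar f=\int f\,d\mu,\qquad \Cor_n(f,g)=\int f\cdot g\circ T^n\,d\mu-\bar f\bar g .
\]

\begin{TheoremA}
Suppose $v(n)=O(n^{-\beta})$ with $\beta>1$, and let $f$ be H\"older.
\begin{enumerate}
\item[(i)] There is $C$ with $|\Cor_n(f,g)|\le Cn^{1-\beta}\|g\|_\infty$ for all bounded $g$. If $f(p)=\bar f$, the exponent improves to $1-\beta-\eta$ for some $\eta>0$.
\item[(ii)] If $g$ is H\"older, then for some $\eta>0$
\[
\Cor_n(f,g)=(f(p)-\bar f)(g(p)-\bar g)\,\mu(\psi^nR)+O(n^{1-\beta-\eta}).
\]
\end{enumerate}
Here $\mu(\psi^nR)\sim c_*\sum_{j\ge n}v(j)$.
\end{TheoremA}

\begin{TheoremB}
Let $f$ be real and H\"older with $\bar f=0$, and let $S_nf=\sum_{j<n}f\circ T^j$. The following limits hold in distribution with respect to $\mu$.
\begin{enumerate}
\item[(i)] If $v(n)=O(n^{-\beta})$ with $\beta>2$, or with $\beta=2$ and $f(p)=0$, then $S_nf/\sqrt n\to\mathcal N(0,\sigma^2)$, where $\sigma^2=\Cor_0(f,f)+2\sum_{n\ge1}\Cor_n(f,f)$.
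\item[(ii)] If $v(n)\sim c_vn^{-2}$, then $S_nf/\sqrt{n\log n}\to\mathcal N(0,c_*c_vf(p)^2)$.
\item[(iii)] If $v(n)\sim c_vn^{-\beta}$ with $1<\beta<2$, then $S_nf/n^{1/\beta}\to f(p)Z$, where $Z$ is the stable variable with
\[
\mathbb E\,e^{i\theta Z}=\exp\bigl(-c_*c_v\Gamma(1-\beta)(-i\theta)^\beta\bigr).
\]
\end{enumerate}
\end{TheoremB}

Let $P$ be the Perron--Frobenius operator of $T$ with respect to $\nu$.

\begin{TheoremC}
Suppose $v(n)\sim c_vn^{-\beta}$ with $0<\beta\le1$, and put
\[
c_n=\frac{\sin\pi\beta}{\pi c_*c_v}\,n^{\beta-1}\quad(\beta<1),\qquad
c_n=\frac1{c_*c_v\log n}\quad(\beta=1).
\]
Let $u$ be H\"older, or $u=fh$ with $f$ H\"older and zero near $p$. Then
\[
c_n^{-1}P^nu\to h\int u\,d\nu
\]
uniformly on compact subsets of $M\setminus\{p\}$. In particular, for such $f$ and for bounded $g$ vanishing near $p$,
\[
c_n^{-1}\int f\cdot g\circ T^n\,d\mu\to\int f\,d\mu\int g\,d\mu .
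\]
\end{TheoremC}

\begin{Remark}
We treat one isolated fixed point. Neutral sets of positive dimension, such as the circle in \cite{EMV}, are not covered.
\end{Remark}

\section{Examples}

We take $p=0$. As long as $\psi^nR$ shrinks to $p$, Assumption 2(b) and a relation $v(n)\sim c_vn^{-\beta}$ depend only on the germ of $T$ at $p$.

\begin{Example}
Near $p$ let $T(x)=x+F(x)+G(x)$. Here $F$ is $C^2$ off the origin and positively homogeneous of degree $1+\gamma$, with
\[
\langle DF(x)u,u\rangle>0\qquad(x,u\ne0),
\]
while $G(0)=0$ and $\|DG(x)\|=O(|x|^{\gamma'})$ with $0<\gamma<\gamma'\le2\gamma$. Then Assumption 2 holds on small balls, and $v(n)\sim c_vn^{-m/\gamma}$.
\end{Example}

Indeed, $\langle DT(x)u,u\rangle>|u|^2$ for small $x\ne0$, which gives 2(a). Put $a(x)=\langle F(x),x\rangle/|x|^2$. By Euler's identity, $(1+\gamma)a(x)=\langle DF(x)e,e\rangle$ with $e=x/|x|$. Hence $a(x)\asymp|x|^\gamma$ and $\operatorname{tr}DF(x)\ge(1+\gamma)a(x)$. It follows that
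\begin{align*}
\log(|Tx|/|x|)&=a(x)+O(|x|^{\gamma'}),\\
\log\det DT(x)&\ge(1+\gamma)a(x)-O(|x|^{\gamma'}).
\end{align*}
The first relation gives $|\psi^nx|\asymp n^{-1/\gamma}$ on $TR\setminus R$, so the errors are summable along backward orbits. The two together give
\[
J_n(x)\le C|\psi^nx|^{1+\gamma}\le Cn^{-1-1/\gamma}.
\]

To compute $v(n)$, put $x=n^{-1/\gamma}\xi$. On bounded sets $T$ becomes $\xi\mapsto\xi+n^{-1}(F(\xi)+o(1))$, an Euler scheme for $\dot\xi=F(\xi)$. Once $|\xi|\ge A$, the orbit leaves $R$ within $CA^{-\gamma}n+1$ steps. So the exit time from $R$, divided by $n$, tends to the blow-up time $\tau(\xi)$ of the differential equation. The function $\tau$ is homogeneous of degree $-\gamma$, so $\{\tau=1\}$ is a null set. Dominated convergence gives $n^{m/\gamma}v(n)\to c_v=\nu\{\tau>1\}$.

\begin{Example}
The map $(x,y)\mapsto\bigl(x(1+x^2+y^2),\,y(1+x^2+y^2)^2\bigr)$ is the example of unbounded distortion in \cite{HV1}. It has $F=(x^2+y^2)(x,2y)$. The symmetric part of $DF$ has positive trace and determinant $6x^4+11x^2y^2+6y^4$. Thus $\beta=1$, and Theorem C gives mixing at the rate $1/\log n$. In dimension three, a cubic $F$ as in Example 1 gives correlations of order $n^{-1/2}$ and stable laws of index $3/2$.
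\end{Example}

\begin{Example}
Near $p$ let $T(x)=x+F(x)$ with $F_i(x)=x_i|x_i|^{\gamma_i}$, $\gamma_i>0$. Off a neighbourhood of $p$ some coordinate is bounded away from zero. The one-dimensional case of Example 1 then gives Assumption 2(b) with $\delta=\min(1,1/\max\gamma_i)$, and $v(n)\sim c_vn^{-\beta}$ with $\beta=\sum_i1/\gamma_i$.
\end{Example}

\begin{Example}
Let $F$ be as in Example 1 or 3, let $k\ge2$ be an integer, and let $\varrho$ be small. On $\mathbb T^m$ put
\[
T(x)=x+\chi(|x|/\varrho)F(x)+(k-1)\phi(|x|/\varrho)\,x .
\]
Here $\phi$ increases smoothly from $0$ to $1$ on $[1,2]$, and $\chi$ decreases smoothly from $1$ to $0$ on $[2,3]$. Take $R=B_{2\varrho}(p)$, so that $S=\emptyset$ and $s$ is close to $1/k$. The lift of $T$ to $\mathbb R^m$ strictly increases distances, uniformly for pairs at distance at least any given $\e>0$. Hence $\O$ is dense, and all the assumptions hold.
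\end{Example}

For a non-Markov version, let $k$ be large. Replace $T$ by $T+b$, for any vector $b$, on a ball $W$ of radius at most $\varrho$ lying at distance at least $10\varrho$ from $p$. Assumption 3 holds with $N=1$ and $d=2$, and $\O\cap\partial W=\emptyset$ for all but countably many radii of $W$. The set $\O$ is still dense. Indeed, a ball that misses $\O$ can be iterated without shrinking until its centre is outside $R$. It then contains a ball of comparable radius that misses $R$ and $\partial W$, and whose image contains a ball twice as large as the original one. This cannot be repeated forever.

\section{The induced operators}

Below, $C$ and $\eta$ denote large and small positive constants that may change from line to line. Integrals and the norms $\|\cdot\|_1$, $\|\cdot\|_r$ refer to $\nu$ unless stated otherwise. The norm $\|\cdot\|_\infty$ is the true supremum, and $1$ denotes the indicator of $M$. We define $P$ pointwise:
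\[
Pf(x)=\sum_i\ \sum_{y\in U_i,\ Ty=x}\frac{f(y)}{|\det DT(y)|}.
\]

The set $\psi(\overline R)\cup\{x\in\overline R:\|DT(x)^{-1}\|\ge s\}$ is a compact subset of $R$. Fix a Lipschitz function $\rho:X\to[0,1]$ that equals $1$ near this set and has compact support in $R$. Fix a small $\e_0>0$ with the following property. For $y\in\overline U_i$, the map $T_i$ is injective on $B_{4\e_0}(y)$, and its inverse branch through $y$ is defined on $B_{4\e_0}(T_iy)$. This branch is $1$-Lipschitz, and it is $s$-Lipschitz if $y$ is within $4\e_0$ of $\{\rho<1\}$.

Put
\[
P_\rho f=P(\rho f),\qquad Q_jf=P\bigl((1-\rho)P_\rho^{j-1}f\bigr),\qquad
q_a=\prod_{i<a}\rho\circ T^i .
\]
One may think that a step taken from $x$ is a \emph{renewal} with probability $1-\rho(x)$. Then $Q_j$ describes a first renewal at time $j$. For $a\ge1$ the choice of $\rho$ gives
\begin{equation}\label{Prho}
P_\rho^af=1_{TR}\cdot\rho\circ\psi\cdot J_a\cdot f\circ\psi^a,\qquad
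1_{\psi^aR}\le q_a\le1_{\psi^{a-1}R}.
\end{equation}
Since $J_{a+1}\le J_a$, we get
\begin{equation}\label{Qbasic}
\int Q_jf=\int(q_{j-1}-q_j)f,\quad
\|Q_j1\|_\infty\le Cj^{-1-\delta},\quad
Q_{j+1}1\le Q_j1\ \ (j\ge2).
\end{equation}
If $v(n)=O(n^{-\beta})$ with $\beta>0$, this monotonicity yields
\begin{equation}\label{Qweak}
\|Q_j1\|_1\le\frac Cj\sum_{i>j/2}\|Q_i1\|_1\le Cj^{-1-\beta}.
\end{equation}

Let $Q(z)=\sum_jQ_jz^j$ and $\hat P=Q(1)$. The operator $\hat P$ preserves integrals. Write
\[
Q(z)^n=\sum_iQ_i^{(n)}z^i,\qquad A(z)=(I-Q(z))^{-1}=\sum_nA_nz^n .
\]
Then $Q^{(n)}_i$ is the sum of the operators $Q_\omega=Q_{j_n}\cdots Q_{j_1}$ over all compositions $\omega=(j_1,\dots,j_n)$ of $i$. We have
\[
Q_\omega f=P^i(\pi_\omega f),\qquad \pi_\omega=\prod_{t<i}\rho_t\circ T^t,
\]
where $\rho_t=1-\rho$ if $t+1$ is a partial sum of $\omega$, and $\rho_t=\rho$ otherwise. Expanding each factor $P$ according to $\rho+(1-\rho)$ gives, for $n\ge1$,
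\begin{equation}\label{renewal}
A_nf=P\bigl((1-\rho)P^{n-1}f\bigr),\qquad
P^n=\sum_{a=0}^nP_\rho^aA_{n-a}=P_\rho^n+\sum_{j=1}^nP^{n-j}Q_j .
\end{equation}

Fix $r$ so large that $\delta(r-1)>2$, that $1/r\le\alpha\delta/2$, and that the observables under study are $1/r$-H\"older. Set
\[
\osc_\e f(x)=\sup_{y,y'\in B_\e(x)}|f(y)-f(y')|,\qquad
[f]=\sup_{0<\e\le\e_0}\e^{-1/r}\|\osc_\e f\|_r .
\]
Let $\B$ be the space of bounded Borel functions $f:X\to\mathbb C$ that vanish outside $M$, are continuous at every point of $\O$, and have $[f]<\infty$. With $\|f\|=\|f\|_\infty+[f]$ it is a Banach algebra. By Assumption 1(b) it contains the $1/r$-H\"older functions on $M$. Mollification shows that its unit ball is totally bounded for the seminorm $\|\cdot\|_1$.

We shall use the following consequence of H\"older's inequality. A positive operator $Q$ that does not increase $\|\cdot\|_1$ satisfies
\begin{equation}\label{Lr}
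\|Q\phi\|_r\le\|Q1\|_\infty^{1-1/r}\|\phi\|_r .
\end{equation}

\begin{Lemma}\label{osc}
For $\e\le\e_0$ there are functions $e_{j,\e}\ge0$ such that
\[
\osc_\e(Q_jf)\le Q_j(\osc_{s\e}f)+\|f\|_\infty e_{j,\e},\qquad
\|e_{j,\e}\|_r\le Cj^{-1-\delta/2}\e^{1/r}.
\]
The operator $P$ is bounded on $\B$, and $\|Q_j\|\le Cj^{-1-\eta}$. If $\chi$ is $1/r$-H\"older and vanishes near $p$, then $\|\chi P_\rho^a\|\le C_\chi(1+a)^{-1-\eta}$.
\end{Lemma}

\begin{proof}
Let $S'=\bigcup_iT_i(\partial U_i)$. Then $\nu(B_\e(S'))=O(\e)$. On $B_\e(S')$ we bound the oscillation by $2\|Q_jf\|_\infty\le Cj^{-1-\delta}\|f\|_\infty$.

Let $x\notin B_\e(S')$. On $B_\e(x)$, the function $Q_jf$ is a sum of boundedly many terms $G\cdot f\circ\varphi$. Here $\varphi=\psi^{j-1}\circ T_i^{-1}$ for a local inverse $T_i^{-1}$, and $G$ is the product of $J_{j-1}\circ T_i^{-1}$ with a uniformly $\alpha$-H\"older factor. Discard the terms with $G\equiv0$. In the others $\varphi$ is $s$-Lipschitz, $G\le Cj^{-1-\delta}$, and $\log J_{j-1}\circ T_i^{-1}$ has $\alpha$-H\"older constant at most $Cj$. Hence
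\[
\osc_\e G(x)\le Cj^{-1-\delta}\min(1,j\e^\alpha)\le Cj^{-1-\delta/2}\e^{1/r}.
\]
The first assertion now follows from
\[
\osc_\e(G\cdot f\circ\varphi)(x)\le G(x)\osc_{s\e}f(\varphi x)+2\|f\|_\infty\osc_\e G(x).
\]

Since $\O\cap S'=\emptyset$ and preimages of points of $\O$ lie in $\O$, continuity on $\O$ is preserved. The bound on $\|Q_j\|$ follows from \eqref{Lr}, because $(1+\delta/2)(1-1/r)>1$. The same argument, with $1$ in place of $s$, applies to $P$ and, by \eqref{Prho}, to $\chi P_\rho^a$.
\end{proof}

In particular $z\mapsto Q(z)$ is H\"older in operator norm on the closed unit disc. In Section 8 we prove, using only what precedes, that for some $\kappa<1$
\begin{equation}\label{LY}
\sum_i\|Q_i^{(n)}f\|\le C\kappa^n\|f\|+C\|f\|_1\qquad(n\ge0,\ f\in\B).
\end{equation}

\begin{Lemma}\label{spec}
For $|z|\le1$, $z\ne1$, the spectral radius of $Q(z)$ is less than $1$. There is $\hat h\in\B$ with $\hat h\ge0$, $\int\hat h=1$ and $\hat h(p)>0$, such that $\hat P^n$ converges exponentially fast to $\Pi:f\mapsto\hat h\int f$.
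\end{Lemma}

\begin{proof}
We use Hennion's theorem \cite{HH}. It says that if the unit ball is totally bounded for a seminorm $\|\cdot\|_1$ for which $Q$ is bounded, and $\|Q^nf\|\le C\kappa^n\|f\|+C\|f\|_1$, then $Q$ has essential spectral radius at most $\kappa$. By \eqref{LY} it applies to each $Q(z)$, and these operators are power bounded. So it is enough to study $Q(z)f=\lambda f$ with $f\ne0$ and $|\lambda|=1$.

By \eqref{LY}, $\|f\|_1>0$. Integrating $|f|\le|z|\,\hat P^l|f|$ shows that $|z|=1$ and that $|f|=\hat P^l|f|$ almost everywhere. By continuity this holds at every point of $\O$. Equality in the triangle inequality then gives the following rule, where $\arg c=c/|c|$. If $y\in\O$, $f(y)\ne0$, and $\pi_\omega(y)>0$ for a composition $\omega$ of $i$ into $l$ parts, then
\begin{equation}\label{phase}
f(T^iy)\ne0,\qquad \lambda^l\arg f(T^iy)=z^i\arg f(y).
\end{equation}

Since $\|\osc_\e f\|_1\to0$, the function $|f|$ is positive on some ball. This ball contains a point $y\in\O\setminus\{p\}$. The orbit of $y$ reaches $p$ from a point outside $R$, so \eqref{phase} gives $f(p)\ne0$.

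Now take $u\in\O$ with $0<\rho(u)<1$. Then $\rho(Tu)=0$. The points $y_j=\psi^ju$, $j\ge1$, lie in $\O$, satisfy $\rho(y_j)=1$, and tend to $p$. For large $j$, \eqref{phase} gives $\lambda\arg f(Tu)=z^{j+1}\arg f(y_j)$. As $f$ is continuous at $p$, this forces $z=1$. The compositions $(j+2)$ and $(j+1,1)$ both have positive weight at $y_j$. Hence $\lambda=\lambda^2$, that is, $\lambda=1$.

No nonzero fixed vector vanishes at $p$, so the fixed space has dimension at most one. It is nontrivial because $\hat P$ preserves integrals, and power boundedness excludes Jordan blocks. The lemma follows, with $\hat h=\lim\hat P^n1/\nu(M)$.
\end{proof}

By perturbation theory, for $z$ near $1$ in the closed disc,
\[
Q(z)=\lambda(z)\Pi(z)+E(z).
\]
Here $\Pi(z)$ is a projection of rank one, $\Pi(z)E(z)=E(z)\Pi(z)=0$, and the powers of $E(z)$ decay at a uniform exponential rate. The eigenfunction $h_z$ with $\int h_z=1$ and the operators $\Pi(z)$, $E(z)$ are H\"older in $z$. Integrating the eigenvalue equation gives
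\begin{equation}\label{lambda}
1-\lambda(z)=\sum_{j\ge1}(1-z^j)\int(q_{j-1}-q_j)h_z=(1-z)\sum_{a\ge0}z^a\int q_ah_z .
\end{equation}
(The last form is used when $|z|<1$ or $\sum v(n)<\infty$.) We put
\begin{equation}\label{defh}
h=\sum_{a\ge0}P_\rho^a\hat h,\qquad t_a=\int q_a\hat h,\qquad \bar t=\sum_{a\ge0}t_a=\int h .
\end{equation}

\begin{proof}[Proof of Proposition \ref{acim}]
We have $P((1-\rho)h)=\hat P\hat h=\hat h$ and $P_\rho h=h-\hat h$, so $Ph=h$. By Lemma \ref{osc}, $\chi h\in\B$ whenever $\chi$ is $1/r$-H\"older and vanishes near $p$. Evaluating $P((1-\rho)h)=\hat h$ at $p$ gives $c_*=\hat h(p)$ in this normalization. By \eqref{Prho},
\[
\int_{\psi^nR\setminus\psi^{n+1}R}h=\int_{\psi^nR}\hat h\sim\hat h(p)v(n).
\]

For uniqueness, let $h'$ be another such density and put $\hat h'=P((1-\rho)h')\in L^1$. Then $h'\ge\sum_aP_\rho^a\hat h'$, so $\hat h'\ge\hat P\hat h'$. The integrals agree, so equality holds. Since $\B$ is dense in $L^1(M)$, we get $\hat h'=c\hat h$. Thus $h'-ch\ge0$ is invariant and vanishes outside $R$. Every orbit other than that of $p$ leaves $R$, so $h'=ch$.
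\end{proof}

We keep the normalization \eqref{defh}. In finite measure, $\mu=h\nu/\bar t$ and $c_*=\hat h(p)/\bar t$.

\section{Proof of Theorem A}

Here $v(n)=O(n^{-\beta})$ with $\beta>1$. Put $b_n=\int q_nh=\sum_{a\ge n}t_a=O(n^{1-\beta})$. We start with a slow rate in the strong norm.

\begin{Lemma}\label{slow}
$\|A_n-\Pi/\bar t\|\le Cn^{-\eta}$.
\end{Lemma}

\begin{proof}
The function $z\mapsto\sum_az^a\int q_ah_z$ is H\"older near $1$, where it takes the value $\bar t$. By \eqref{lambda} and Lemma \ref{spec}, $(1-z)A(z)$ is H\"older on the closed disc and equals $\Pi/\bar t$ at $z=1$. The $n$th partial sum of its Fourier series at $z=1$ is $A_n$. For an $\eta$-H\"older function, these sums converge at the rate $O(n^{-\eta}\log n)$ \cite[Ch.~II, \S10]{Zy}. This applies to operators by testing against linear functionals.
\end{proof}

For a large integer $k$, put
\[
\tilde Q(z)=\sum_jQ_jz^{\min(j,k)},\qquad
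(I-\tilde Q(z))^{-1}=\sum_n\tilde A_nz^n,\qquad
\bar t_k=\sum_{a<k}t_a .
\]

\begin{Lemma}\label{trunc}
$\|\tilde A_n-\Pi/\bar t_k\|\le Cke^{-n/k}$, with $C$ independent of $n$ and of large $k$.
\end{Lemma}

\begin{proof}
Let $|z|\le e^{1/k}$, and let $z_*$ be the nearest point of the closed unit disc. Then $\|\tilde Q(z)-Q(z_*)\|\le Ck^{-\eta}$. So $(I-\tilde Q(z))^{-1}$ is uniformly bounded outside any fixed neighbourhood $V$ of $1$, once $k$ is large.

In a small $V$, the operator $\tilde Q(z)$ has a simple leading eigenvalue $\tilde\lambda(z)$, with normalized eigenfunction $\tilde h_z$ close to $\hat h$. As in \eqref{lambda},
\[
1-\tilde\lambda(z)=(1-z)\sum_{a<k}z^a\int q_a\tilde h_z .
\]
Since $|z|^a\le e$ for $a<k$, the sum is within $\bar t/2$ of $\bar t$ when $V$ is small and $k$ is large. Hence the only singularity of $(I-\tilde Q(z))^{-1}$ in the disc is a simple pole at $1$, with principal part $\Pi/(\bar t_k(1-z))$. On the circle $|z|=e^{1/k}$ the norm is at most $Ck$. Cauchy's formula gives the result.
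\end{proof}

\begin{Proposition}\label{profile}
If $f$ is H\"older and $\bar f=0$, then
\[
\Bigl\|P^n(fh)-P_\rho^n(fh)+\frac h{\bar t}\int q_nfh\Bigr\|_1=O(n^{1-\beta-\eta}).
\]
\end{Proposition}

\begin{proof}
Put $f_j=Q_j(fh)$. By \eqref{renewal},
\[
P^n(fh)-P_\rho^n(fh)=\sum_{j=1}^nP^{n-j}f_j .
\]
We have $|f_j|\le CQ_jh$ and $\int Q_jh=t_{j-1}$. Also
\[
f_j=P\Bigl(f\circ\psi^{j-1}\sum_{a\ge j-1}(1-\rho)P_\rho^a\hat h\Bigr),
\]
so $\|f_j\|\le C$ by Lemma \ref{osc}. Likewise $\|Q_jh\|\le C$.

\emph{Step 1: the density of renewals is small.} Let $W_i=\sum_{j=1}^iA_{i-j}f_j$ for $i\ge1$, and $W_i=0$ for $i\le0$. Let $j_*\le i/2$. By Lemma \ref{slow} and $\bar f=0$, in the supremum norm,
\[
\sum_{j\le j_*}A_{i-j}f_j=\frac{\hat h}{\bar t}\int(1-q_{j_*})fh+O(j_*i^{-\eta})=O(b_{j_*}+j_*i^{-\eta}).
\]
In the same way,
\[
\sum_{j\le j_*}A_{i-j}Q_jh=\hat h+O(b_{j_*}+j_*i^{-\eta}).
\]
But $\sum_{j\le i}A_{i-j}Q_jh=A_ih=\hat h$ by \eqref{renewal}. So the nonnegative sum $\sum_{j_*<j\le i}A_{i-j}Q_jh$ is $O(b_{j_*}+j_*i^{-\eta})$, and up to a constant it dominates the remaining terms of $W_i$. Taking $j_*$ to be a small power of $i$, we obtain $\eta_0\in(0,1)$ with
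\begin{equation}\label{Wi}
\|W_i\|_\infty\le Ci^{-\eta_0}.
\end{equation}

\emph{Step 2: comparison with the truncated system.} Consider sequences of functions $\mathbf u=(u_a)_{a\ge0}$ with the seminorm $|\mathbf u|=\sum_a\int q_a|u_a|$. Define $\mathcal P$ by
\[
(\mathcal P\mathbf u)_0=\sum_aQ_{a+1}u_a,\qquad(\mathcal P\mathbf u)_{a+1}=u_a .
\]
Define $\tilde{\mathcal P}$ in the same way, except that $(\tilde{\mathcal P}\mathbf u)_k=0$ and the term $\sum_{j>k}Q_ju_{k-1}$ is added to the entry $0$. By \eqref{Qbasic}, neither operator increases the seminorm, and
\[
|(\mathcal P-\tilde{\mathcal P})\mathbf u|\le2\int q_k|u_{k-1}| .
\]

Starting from zero at time $0$, put
\[
\mathbf u^i=\mathcal P\mathbf u^{i-1}+(f_i,0,\dots),\qquad
\tilde{\mathbf u}^i=\tilde{\mathcal P}\tilde{\mathbf u}^{i-1}+(f_i,0,\dots).
\]
Then $u^i_a=W_{i-a}$. Also $\tilde u^i_a=\sum_{j\le i-a}\tilde A_{i-a-j}f_j$ for $a<k$, and $\tilde u^i_a=0$ for $a\ge k$. Telescoping and \eqref{Wi} give
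\[
|\mathbf u^n-\tilde{\mathbf u}^n|\le\sum_{i<n}|(\mathcal P-\tilde{\mathcal P})\mathbf u^i|\le Ck^{-\beta}n^{1-\eta_0}.
\]
The map $\mathbf u\mapsto\sum_aP_\rho^au_a$ has norm at most one with values in $L^1$, and it sends $\mathbf u^n$ to $\sum_jP^{n-j}f_j$.

\emph{Step 3: evaluation.} Take $k=\lceil n^{1-2\theta}\rceil$ and $\ell=\lceil n^{1-\theta}\rceil$ with $\theta>0$ small. The terms $f_j$ with $j>n-\ell$ contribute at most $C\ell n^{-\beta}$ to $|\tilde{\mathbf u}^n|$. By Lemma \ref{trunc}, the others contribute to $\sum_aP_\rho^a\tilde u^n_a$ the function
\[
\Bigl(\sum_{j\le n-\ell}\int f_j\Bigr)\frac1{\bar t_k}\sum_{a<k}P_\rho^a\hat h,
\]
up to an error $O(nke^{-\ell/k})$ in $L^1$. The first factor equals
\[
-\int q_{n-\ell}fh=-\int q_nfh+O(\ell n^{-\beta}).
\]
The second is within $O(b_k)$ of $h/\bar t$ in $L^1$. The total error is therefore
\[
O\bigl(k^{-\beta}n^{1-\eta_0}+\ell n^{-\beta}+n^{1-\beta}k^{1-\beta}+nke^{-\ell/k}\bigr).
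\]
This is $O(n^{1-\beta-\eta})$ if $2\theta\beta<\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $\bar f=\bar g=0$. By Proposition \ref{profile},
\[
\Cor_n(f,g)=\int q_n\,f\cdot g\circ T^n\,d\mu+O(n^{1-\beta-\eta}\|g\|_\infty).
\]
The function $q_n$ vanishes outside $\psi^{n-1}R$, where $f=f(p)+O(n^{-\eta})$. This proves (i).

For (ii), let $\ell=\lceil\sqrt n\rceil$. On $\psi^{n+\ell}R$ we have $q_n=1$ and $g\circ T^n=g(p)+O(\ell^{-\eta})$. The set $\psi^{n-1}R\setminus\psi^{n+\ell}R$ has $\mu$-measure $O(\ell n^{-\beta})$. This proves (ii). The last assertion follows from Proposition \ref{acim}.
\end{proof}

\section{Proof of Theorem B}

Let $U$ be the transfer operator of $T$ with respect to $\mu$. Theorem A shows that $\mu$ is mixing. It also shows that, for H\"older $f$ with $\bar f=0$, we have $\|U^nf\|_{L^1(\mu)}=O(n^{1-\beta})$, with a gain $n^{-\eta}$ if $f(p)=0$.

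For an ergodic system and a bounded $f$ of mean zero, the condition $\sum_n\|U^nf\|_{L^1(\mu)}<\infty$ implies the central limit theorem with the stated variance \cite{Li}. This proves (i).

From now on $v(n)\sim c_vn^{-\beta}$ with $1<\beta\le2$. Put $a_n=n^{1/\beta}$ if $\beta<2$, and $a_n=\sqrt{n\log n}$ if $\beta=2$. We use the spectral method, as in \cite{AD,G2}. Let $\varphi$ be the characteristic function of a positive integer variable $\tau$ with $\mathbb P(\tau>a)=t_a$. Its mean is $\bar t$, and $t_a\sim\hat h(p)c_va^{-\beta}$.

\begin{Lemma}\label{iid}
As $\theta\to0$, the difference $\lambda(e^{i\theta})-\varphi(\theta)$ is $o(|\theta|^\beta)$ if $\beta<2$, and $O(\theta^2)$ if $\beta=2$.
\end{Lemma}

\begin{proof}
Let $z=e^{i\theta}$. By \eqref{lambda},
\[
|\lambda(z)-\varphi(\theta)|\le|\theta|\sum_a\Bigl|\int q_a(h_z-\hat h)\Bigr| .
\]
Applying $I-\Pi$ to the eigenvalue equation gives
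\[
(\lambda(z)-\hat P)(h_z-\hat h)=(I-\Pi)(Q(z)-\hat P)h_z .
\]
Hence
\[
h_z-\hat h=\sum_{l\ge0}\sum_{j\ge1}\lambda(z)^{-l-1}(z^j-1)\phi_{l,j},\qquad
\phi_{l,j}=\hat P^l(I-\Pi)Q_jh_z .
\]
By Lemmas \ref{osc} and \ref{spec}, $\|\phi_{l,j}\|_\infty\le C\kappa_1^lj^{-1-\eta}$ for some $\kappa_1<1$. By \eqref{Qweak}, $\|\phi_{l,j}\|_1\le Cj^{-1-\beta}$. For any bounded $\phi$ on $M$,
\[
\sum_a\int q_a|\phi|\le\sum_a\min\bigl(\|\phi\|_1,\,C(1+a)^{-\beta}\|\phi\|_\infty\bigr)
\le C\|\phi\|_1^{1-1/\beta}\|\phi\|_\infty^{1/\beta}.
\]
For $\phi=\phi_{l,j}$ this is at most $C\kappa_1^{l/\beta}j^{-\beta-\eta/\beta}$. Since $\lambda(z)\to1$, we can sum over $l$ and obtain
\[
|\lambda(z)-\varphi(\theta)|\le C|\theta|\sum_j\min(1,|\theta|j)\,j^{-\beta-\eta/\beta}.
\]
The lemma follows.
\end{proof}

\begin{Lemma}\label{small}
If $f$ is H\"older and $\bar f=f(p)=0$, then $S_nf/a_n\to0$ in probability.
\end{Lemma}

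\begin{proof}
If $\beta=2$, the correlations are summable and the variance is $O(n)$.

Let $\beta<2$. We use a dyadic martingale decomposition, as in \cite{WZ}. Norms in this proof refer to $\mu$. Choose $b\in(\beta,2)$ with $\|U^jf\|_1=O(j^{1-b})$. Since $f$ is bounded, $\|U^jf\|_b=O(j^{1/b-1})$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $T^j$. For an interval of integers $I=[a,a+\ell)$, put
\[
Y_I=\mathbb E\Bigl(\sum_{i\in I}f\circ T^i\Bigm|\mathcal F_{a+\ell}\Bigr)
=\Bigl(\sum_{j=1}^\ell U^jf\Bigr)\circ T^{a+\ell}.
\]
Then $\|Y_I\|_b\le C\ell^{1/b}$.

Put $\Delta_I=f\circ T^a-Y_I$ if $\ell=1$, and $\Delta_I=Y_{I'}+Y_{I''}-Y_I$ if $I$ has halves $I'$, $I''$. For $n$ a power of $2$,
\[
S_nf=Y_{[0,n)}+\sum_I\Delta_I,
\]
where the sum is over the dyadic subintervals of $[0,n)$. For each fixed $\ell$ the $\Delta_I$ are reverse martingale differences. Burkholder's inequality bounds the $L^b$ norm of their sum by $C(n/\ell)^{1/b}\ell^{1/b}$. Hence $\|S_nf\|_b\le Cn^{1/b}\log n$. Binary expansion extends this to all $n$, and the bound is $o(a_n)$.
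\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Choose $x$ according to $\mu$. Given $x$, declare each time $j+1\ge1$ a renewal, independently, with probability $1-\rho(T^jx)$. Let $\sigma_k$ be the $k$th renewal time, and let $N_n$ be the number of renewals up to time $n$. Then
\[
\mathbb E\,z^{\sigma_k}=\int Q(z)^k(h/\bar t).
\]

Let $z=e^{i\theta/a_k}$. For $u\in\B$ we have $\int Q(z)^ku-\lambda(z)^k\int u\to0$ as $k\to\infty$. This extends to $u\in L^1$, because $Q(z)$ does not increase $\|\cdot\|_1$. By Lemma \ref{iid}, $\lambda(z)^k-\varphi(\theta/a_k)^k\to0$. So $(\sigma_k-k\bar t)/a_k$ has the same limit law as for a sum of independent copies of $\tau$. By \cite[Ch.~XVII]{Fe}, this is the law in (ii) or (iii) with $f(p)=1$ and with $\hat h(p)$ in place of $c_*$.

Since $\{N_n\ge k\}=\{\sigma_k\le n\}$, the variable $(n-\bar tN_n)/a_n$ converges to $\bar t^{-1/\beta}$ times that limit. This rescaling replaces $\hat h(p)$ by $\hat h(p)/\bar t=c_*$.

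The difference $N_n-S_n(1-\rho)$ has mean zero and variance at most $n=o(a_n^2)$. Thus (ii) and (iii) hold for the Lipschitz function $f_*=1-\bar t(1-\rho)$. This function has $f_*(p)=1$. It has mean zero because $\int(1-\rho)h=\int\hat h=1$. For general $f$, apply Lemma \ref{small} to $f-f(p)f_*$.
\end{proof}

\section{Proof of Theorem C}

Here $t_a\sim ca^{-\beta}$ with $c=c_*c_v$ and $0<\beta\le1$. As $\zeta\to0$ with $\Re\zeta>0$,
\begin{equation}\label{asym}
1-\lambda(e^{-\zeta})\sim
\begin{cases}c\,\Gamma(1-\beta)\,\zeta^\beta,&\beta<1,\\ c\,\zeta\log(1/|\zeta|),&\beta=1.\end{cases}
\end{equation}
Indeed, by \eqref{Qweak}, replacing $h_z$ by $\hat h$ in \eqref{lambda} causes an error at most
\[
C\|h_z-\hat h\|_\infty\sum_j\min(1,j|\zeta|)\,j^{-1-\beta},
\]
which is negligible. What remains is the classical estimate of $\sum t_ae^{-a\zeta}$ for a monotone sequence \cite{GL,Er}. It is obtained by comparing the terms $a\le Y/|\zeta|$ with an integral, summing the others by parts, and letting $Y\to\infty$.

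We shall use Cauchy's formula in the following form. The coefficient of $z^n$ in a function $G$ analytic in the unit disc is
\begin{equation}\label{cauchy}
\frac1{2\pi in}\int_{1-i\pi n}^{1+i\pi n}e^\zeta\,G(e^{-\zeta/n})\,d\zeta .
\end{equation}

\begin{Proposition}\label{srt}
For $u\in\B$, we have $\|c_n^{-1}A_nu-\Pi u\|_\infty\to0$.
\end{Proposition}

\begin{proof}[Proof for $\beta<1$]
Fix $\xi\in(0,1)$ and let $L=\lceil\xi n^\beta\rceil$. Write $A_n=A_n'+A_n''$, where $A_n'=\sum_{l<L}Q_n^{(l)}$ and $A''_n$ is the coefficient of $z^n$ in $Q(z)^LA(z)$.

\emph{Many renewals.} Apply \eqref{cauchy} to $Q^LA$. The part of the contour where $z$ is away from $1$, and the contribution of $E(z)$, are exponentially small in $L$. Put $c_0=c\,\Gamma(1-\beta)$. We have $\Re\zeta^\beta\ge|\zeta|^\beta\cos(\pi\beta/2)$. So \eqref{asym} gives $|\lambda(e^{-\zeta/n})|^L\le e^{-\eta\xi|\zeta|^\beta}$ on the remaining part. By dominated convergence,
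\begin{equation}\label{many}
n^{1-\beta}A_n''\to I(\xi)\,\Pi,\qquad
I(\xi)=\frac1{2\pi i}\int_{\Re\zeta=1}\frac{e^{\zeta-\xi c_0\zeta^\beta}}{c_0\zeta^\beta}\,d\zeta .
\end{equation}
Bend the contour slightly into the left half-plane and use Hankel's formula. This shows that, as $\xi\to0$,
\[
I(\xi)\to\frac1{c_0\Gamma(\beta)}=\frac{\sin\pi\beta}{\pi c}.
\]

\emph{Few renewals.} Let $M_n=\max_{1\le a\le n}a^{1-\beta}\|A_a1\|_\infty$. We claim that, with $C$ independent of $\xi$ and for $n$ large,
\begin{equation}\label{few}
n^{1-\beta}\|A_n'1\|_\infty\le C(\xi+n^{-\eta})(1+M_{n-1}).
\end{equation}
In a composition of $n$, each integer time in $(n/2,n]$ belongs to exactly one part. A part of length $j$ contains at most $j$ of these times. By positivity,
\[
\frac n2A_n'1\le\sum_{l,l'<L}\ \sum_{\substack{a+j+b=n\\ a+j>n/2}}j\,Q_b^{(l')}Q_jQ_a^{(l)}1 .
\]
In each term, $j\ge n/4$ or $a\ge n/4$. We use the following consequence of \eqref{LY}, Lemma \ref{osc} and \eqref{Qweak}:
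\begin{equation}\label{after}
\sum_{l'<L}\sum_b\|Q_b^{(l')}Q_j1\|_\infty\le C\bigl(j^{-1-\eta}+Lj^{-1-\beta}\bigr).
\end{equation}

If $j\ge j_*=\lceil n/4\rceil$, then by the monotonicity in \eqref{Qbasic},
\[
Q_jQ_a^{(l)}1\le\|Q_a^{(l)}1\|_\infty\,Q_{j_*}1 .
\]
The pair $(a,b)$ determines $j$, and $\sum_a\|Q_a^{(l)}1\|_\infty\le C$ by \eqref{LY}. So by \eqref{after} these terms add up to at most
\[
CnL\bigl(n^{-1-\eta}+Ln^{-1-\beta}\bigr)\le C\xi n^\beta .
\]

If $a\ge n/4$, then $\sum_lQ_a^{(l)}1\le A_a1\le CM_{n-1}n^{\beta-1}$. The pair $(j,b)$ determines $a$. So these terms add up to at most
\[
CM_{n-1}n^{\beta-1}\sum_{j\le n}j\bigl(j^{-1-\eta}+Lj^{-1-\beta}\bigr)
\le CM_{n-1}n^\beta(n^{-\eta}+\xi).
\]
This proves \eqref{few}.

For one small $\xi$, \eqref{many} and \eqref{few} give $M_n\le\max(M_{n-1},\,C+M_{n-1}/2)$ for large $n$. So $M_n$ is bounded. Now $|A_n'u|\le\|u\|_\infty A_n'1$, and the result follows by letting $n\to\infty$ and then $\xi\to0$.
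\end{proof}

\begin{proof}[Proof for $\beta=1$]
Put $F(\zeta)=A(e^{-\zeta/n})$ with $\zeta=1+iy$, $|y|\le\pi n$. By \eqref{asym} and Lemma \ref{spec},
\[
\|F(\zeta)\|\le\frac{Cn}{|\zeta|\log(e+n/|\zeta|)} .
\]
Fix a large $Y$. The part $|y|\le Y$ of \eqref{cauchy}, multiplied by $c\log n$, tends to
\[
\Pi\cdot\frac1{2\pi i}\int_{|y|\le Y}e^\zeta\,\frac{d\zeta}\zeta .
\]
This tends to $\Pi$ as $Y\to\infty$.

On $|y|>Y$ we integrate by parts. The boundary terms are $O(1/(Y\log n))+O(1/n)$. We have $F'=-n^{-1}FGF$, where $G=\sum_jjQ_je^{-j\zeta/n}$. By Lemma \ref{osc} and \eqref{Qweak},
\[
\|G\|\le Cn^{1-\eta},\qquad\|Gf\|_1\le C\log n\,\|f\|_\infty .
\]
Write $F=\sum_{l<L}Q^l+FQ^L$, with $L$ of order $\log n$ chosen so that $\kappa^L\|F\|\le1$. Then \eqref{LY} gives
\[
\|Ff\|\le C\|f\|+C(\log n+\|F\|)\|f\|_1 .
\]
Therefore $\|F'\|\le Cn^{-1}\|F\|\,(n^{1-\eta}+\|F\|\log n)$, and
\begin{align*}
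\frac1n\int_{|y|>Y}\|F'\|\,dy
&\le Cn^{-\eta}\log n+C\log n\int_Y^{\pi n}\frac{dy}{y^2\log^2(e+n/y)}\\
&\le\frac{C}{Y\log n}+o\Bigl(\frac1{\log n}\Bigr).
\end{align*}
For the last bound, split the integral at $\sqrt n$. Let $n\to\infty$ and then $Y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The functions $u$ in the statement belong to $\B$. By \eqref{renewal}, $P^nu=\sum_{a\le n}P_\rho^aA_{n-a}u$. On a compact set that avoids $p$ we have $|P_\rho^a\phi|\le C(1+a)^{-1-\delta}\|\phi\|_\infty$.

By Proposition \ref{srt} and dominated convergence, the terms with $a\le n/2$, divided by $c_n$, converge uniformly to $\sum_aP_\rho^a\Pi u=h\int u$. The other terms are bounded by
\[
Cn^{-1-\delta}\sum_{i\le n}\|A_iu\|_\infty=O(n^{-\delta}c_n).\qedhere
\]
\end{proof}

\section{A Lasota--Yorke type inequality}

\begin{Proposition}\label{LYprop}
There are $\kappa<1$ and $C$ such that \eqref{LY} holds.
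\end{Proposition}

Since the distortion is unbounded, we estimate $n$ renewals at a scale that is exponentially small in $n$, with a very small exponent. The loss is absorbed by comparison with the growth rate of the operators, which is shown to be trivial only at the end.

We first count overlaps of inverse branches, in the spirit of Buzzi's multiplicity entropy \cite{Bu1}. Fix integers $n,\ell\ge1$, a number $\e\le\min(\e_0,1/\ell)$, and points $x_1,\dots,x_\ell$. Consider the pairs $(y,i)$ such that $i\le\ell$, $T^iy=x_i$, and $y,\dots,T^{i-1}y\notin S$. Let $\Omega_{y,i}$ be the pullback of $B_\e(x_i)$ by the inverse branches along the orbit of $y$. Put
\[
H=\sum_{(y,i)}\sum_\omega\pi_\omega(y)\,1_{\Omega_{y,i}},
\]
where $\omega$ runs over the compositions of $i$ into $n$ parts.

\begin{Lemma}\label{overlap}
There are $\e_1>0$ and $C$, depending only on $T$ and $\rho$, such that $H\le Cd^{n/N}$ whenever $\e\le\e_1$.
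\end{Lemma}

\begin{proof}
Let $x\in S$. Since $x\notin\O$, no $w$-orbit of $x$ reaches $p$. So none can be continued forever while leaving $R$ fewer than $N$ times. By K\"onig's lemma, every sufficiently long word $w$ with $x\in\overline U_w$ begins with a word of $\mathcal W_N(x)$. Recall that $\rho$ has compact support in $R$. Hence $x$ has a neighbourhood $V_x$ with two properties:
\begin{itemize}
\item every finite itinerary of a point of $V_x$ is a prefix or an extension of a word in $\mathcal W_N(x)$;
\item along a word of $\mathcal W_N(x)$, an orbit starting in $V_x$ visits $\{\rho=0\}$ at least $N$ times.
\end{itemize}
By compactness, there is $\e_1$ such that every ball of radius $\e_1$ that meets $S$ lies in some $V_x$.

Fix $z$, and consider the pairs $(y,i)$ that contribute to $H(z)$. Their itineraries, of length $i$, and the prefixes of these form a finite tree. For a node $w$, let $z^w$ be the image of $z$ under the corresponding composition of the maps $T_j$. If the itinerary of $y$ begins with $w$, then $T^{|w|}y\in B_\e(z^w)$. By local injectivity, the pair $(y,i)$ is determined by its itinerary.

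If $B_\e(z^w)$ misses $S$, the node $w$ has at most one child. Otherwise this ball lies in some $V_x$. The continuations of $w$ then follow one of at most $d$ words, and completing such a word takes $N$ visits to $\{\rho=0\}$. If $\pi_\omega(y)>0$, each of these visits ends a part of $\omega$, so there are at most $n$ of them in all. Therefore the tree has at most $d^{n/N+1}$ leaves.

It remains to bound the total weight along the path from the root to one leaf. Let $z_t$ be the successive images of $z$ along this path. Since $\rho$ is Lipschitz,
\[
\pi_\omega(y)\le\prod_{t<i}(\rho_t(z_t)+C\e).
\]
Code a composition by the binary string that records its partial sums. Among the compositions into exactly $n$ parts, no string is a prefix of another. So the sum of these products is at most $(1+2C\e)^\ell\le e^{2C}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LYprop}]
Put $Z_n=\sum_i\|Q_i^{(n)}1\|_\infty$. By positivity and \eqref{Qbasic}, this sequence is finite and submultiplicative. Let $\Lambda=\lim Z_n^{1/n}$. Then $\Lambda\ge1$, because $\hat P$ preserves integrals. The inequality $(\sum j_l)^{\delta/2}\le\sum j_l^{\delta/2}$ gives
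\begin{equation}\label{moment}
\sum_ii^{\delta/2}\|Q_i^{(n)}1\|_\infty
\le\sum_{l<n}Z_lZ_{n-1-l}\sum_jj^{\delta/2}\|Q_j1\|_\infty\le\Lambda^ne^{o(n)}.
\end{equation}

\emph{Step 1: the seminorm.} Iterate Lemma \ref{osc} along each composition, and use \eqref{Lr}. The error terms are summable over all compositions into $n$ parts, because $\sum_j\|Q_j1\|_\infty^{1-1/r}<\infty$. We obtain
\[
\sum_i[Q_i^{(n)}f]\le s^{n/r}[f]\sum_i\|Q_i^{(n)}1\|_\infty^{1-1/r}+C_n\|f\|_\infty .
\]
Since $\delta(r-1)>2$, H\"older's inequality and \eqref{moment} give
\begin{equation}\label{step1}
\sum_i[Q_i^{(n)}f]\le s^{n/r}\Lambda^ne^{o(n)}[f]+C_n\|f\|_\infty .
\end{equation}

\emph{Step 2: the supremum.} Let $\theta>0$ be small and $n$ large. Put $\ell=\lceil e^{\theta n}\rceil$ and $\e=\ell^{-1/\alpha}$. By \eqref{moment},
\[
\sum_{i>\ell}\|Q_i^{(n)}f\|_\infty\le\ell^{-\delta/2}\Lambda^ne^{o(n)}\|f\|_\infty .
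\]

For $i\le\ell$, choose any points $x_i$ and form $H$ as above. The inverse branches do not expand, and $\ell\e^\alpha=1$. So the distortion on $\Omega_{y,i}$ is bounded, and
\[
\nu(\Omega_{y,i})\asymp\e^m/|\det DT^i(y)| .
\]
In particular,
\[
\int H\le C\e^m\sum_{i\le\ell}Q_i^{(n)}1(x_i)\le C\e^mZ_n .
\]
If $\pi_\omega(y)>0$, then at least $n$ of the inverse branches along the orbit are $s$-Lipschitz. So $\Omega_{y,i}\subset B_{s^n\e}(y)$, and $|f(y)|\le|f|+\osc_{s^n\e}f$ on $\Omega_{y,i}$. Averaging over these sets, and using Lemma \ref{overlap} and H\"older's inequality, we get
\begin{align*}
\sum_{i\le\ell}|Q_i^{(n)}f(x_i)|
&\le C\e^{-m}\int H\cdot\bigl(|f|+\osc_{s^n\e}f\bigr)\\
&\le C_n\|f\|_1+C\e^{-m}\|H\|_1^{1-1/r}\|H\|_\infty^{1/r}\,s^{n/r}[f]\\
&\le C_n\|f\|_1+C\e^{-m}Z_n^{1-1/r}(ds^N)^{n/(Nr)}[f].
\end{align*}
Choose $\theta$ so small that $e^{m\theta/\alpha}(ds^N)^{1/(Nr)}<1$. The points $x_i$ were arbitrary. So there is $\kappa_0\in(s^{1/r},1)$ such that, for all $n$,
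\begin{equation}\label{step2}
\sum_i\|Q_i^{(n)}f\|_\infty\le C(\kappa_0\Lambda)^n\|f\|+C_n\|f\|_1 .
\end{equation}

\emph{Step 3: conclusion.} Fix $n_0$ for which the coefficient of $[f]$ in \eqref{step1} is at most $(\kappa_0\Lambda)^{n_0}$. Apply \eqref{step1}, with $n=n_0$, to each of the functions $Q_i^{(jn_0)}f$, and use \eqref{step2} for their suprema. By induction on $j$,
\[
\sum_i\|Q_i^{(jn_0)}f\|\le C(1+j)(\kappa_0\Lambda)^{jn_0}\|f\|+C_j'\|f\|_1 .
\]
Hence there are $n_1$ and $\kappa<1$ with
\[
\sum_i\|Q_i^{(n_1)}f\|\le(\kappa\Lambda)^{n_1}\|f\|+C\|f\|_1 .
\]
Since $\sum_i\|Q_i^{(n)}f\|_1\le\|f\|_1$, this inequality can be iterated. Taking $f=1$ gives $Z_{jn_1}\le Cj\max(1,\kappa\Lambda)^{jn_1}$. Thus $\Lambda\le\max(1,\kappa\Lambda)$, which forces $\Lambda=1$.

The iterated inequality is now \eqref{LY} for multiples of $n_1$. The remaining values of $n$ follow because $\sum_j\|Q_j\|<\infty$.
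\end{proof}

\end{document}
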